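\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Poi}{Poi}

\title[Fluctuations of merging costs]{Fluctuations of merging costs in all regimes of the additive Marcus--Lushnikov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The additive Marcus--Lushnikov process unites $n$ unit masses in $n-1$ steps, and each step has a cost that depends on the two masses involved. Chassaing and Marchand proved a law of large numbers for the cost of the first $m$ steps, when $m/n$ stays away from $1$. We bound the deviation from their limit uniformly in $m\le n-1$, with the right order, and we determine the fluctuations as a process in $m$. They are Gaussian as long as $n-m\gg\sqrt n$. After that they are given by a functional of the standard additive coalescent. The results hold for general costs, and the variance constants are computed for three Union--Find algorithms.
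\end{abstract}

\maketitle

\section{Introduction, models and results}

A Union--Find algorithm maintains a partition of $n$ items whose classes are united two at a time. In the simplest implementations every item carries the name of its class, and a union is paid for by renaming the items of one of the two classes. Yao \cite{Yao} and Knuth and Sch\"onhage \cite{KS} computed the average cost of such algorithms in the random spanning tree model. This model is a coalescence process, and we begin by recalling it.

\subsection{The additive Marcus--Lushnikov process}
We start from $n$ clusters of size $1$. When $k$ clusters are left, two given clusters of sizes $x$ and $y$ are the next to merge with probability $(x+y)/(n(k-1))$. Equivalently \cite{Pi}, the edges of a uniform labelled tree on $n$ vertices are inserted in a uniform order, and the clusters are the connected components.

Let $s_j\le S_j$ be the two sizes involved in step $j$. Let the \emph{marks} $U_j$ be independent, uniform on $[0,1]$, and independent of the process. Given a real measurable function $\hat c$, we set
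\[
c_j=\hat c(s_j,S_j,U_j),\qquad C_{n,m}=\sum_{j=1}^m c_j .
\]
Three examples come from \cite{KS,CM}:
\begin{itemize}
\item \emph{Quick-Find} (QF) pays $s_j$ or $S_j$, each with probability $1/2$;
\item \emph{Quick-Find-Weighted} (QFW) pays $s_j$;
\item \emph{Quick-Find-Biased} (QFB) pays $S_j$ if $U_j\le s_j/(s_j+S_j)$, and $s_j$ otherwise.
\end{itemize}

\subsection{Analysis of partial and total costs}
Let $b_\alpha(s)=e^{-\alpha s}(\alpha s)^{s-1}/s!$, $s\ge1$, be the Borel distribution. Put $c(x,y)=\int_0^1\hat c(x\wedge y,x\vee y,u)\,du$ and
\begin{equation}\label{phi}
\varphi(\alpha)=\int_0^\alpha(1-t)\sum_{x,y\ge1}\frac{x+y}2\,c(x,y)\,b_t(x)b_t(y)\,dt .
\end{equation}
The main result of Chassaing and Marchand \cite[Theorems 1.1 and 3.1]{CM} is that, for a nonnegative cost such that $\int\hat c^{\,2}du$ grows polynomially, and for fixed $\eta>0$,
\begin{equation}\label{lln}
\sup_{\alpha\le1-\eta}\bigl|n^{-1}C_{n,\lceil\alpha n\rceil}-\varphi(\alpha)\bigr|\longrightarrow0\quad\text{in probability.}
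\end{equation}
(The factor $(x+y)/2$ appears in their proof, but is missing from their displayed formula for $\varphi$.) They ask nothing of the rate in \eqref{lln}, and the restriction $\alpha\le1-\eta$ leaves out the steps that carry almost all the cost of the three algorithms. We remove the restriction, find the rate, and identify the error term.

Our assumptions bear on the last step of a process with $s$ particles. Let $V_s$ be the smaller size at that step, $U$ its mark, and $Z_s=\hat c(V_s,s-V_s,U)$ its cost. For $p\in\{2,4\}$, we say that $H(\gamma,p)$ holds, with constant $A$, if for all $s\ge2$
\[
|\E Z_s|\le As^{\gamma-1/2},\qquad \|Z_s\|_2\le As^{\gamma-1/4},\qquad \|Z_s\|_p\le As^{\gamma-1/(2p)} .
\]
Every cost allowed in \eqref{lln} satisfies $H(\gamma,2)$ for some $\gamma$. Condition $H(1,4)$ holds for QFW and QFB, and $H(3/2,4)$ holds for QF. We stop the centering $\sqrt n$ steps before the end:
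\[
\varphi_n(m)=n\,\varphi\Bigl(\frac mn\wedge\bigl(1-n^{-1/2}\bigr)\Bigr).
\]

\begin{theo}\label{th:max}
Assume $H(\gamma,p)$ with $\gamma>1/2$. There is a constant $K$, depending only on $\gamma$, such that for all $1\le k<n$,
\[
\Bigl\|\max_{m\le n-k}\bigl|C_{n,m}-\varphi_n(m)\bigr|\Bigr\|_p\le KA\sqrt n\,\Bigl(\frac n{k\vee\sqrt n}\Bigr)^{2\gamma-1}.
\]
\end{theo}

With $k=\lfloor\eta n\rfloor$ this gives \eqref{lln}, in $L^2$ and at rate $n^{-1/2}$. With $k=1$ it covers the whole run of the algorithm.

\subsubsection*{Gaussian fluctuations}
Let $N$ have law $b_\alpha$, and let $X$ be the total cost of a process with $N$ particles. Set
\begin{equation}\label{sigma}
\sigma^2(\alpha)=(1-\alpha)\Bigl(\Var X-\frac{\Cov(X,N)^2}{\Var N}\Bigr).
\end{equation}

\begin{theo}\label{th:gauss}
Assume $H(\gamma,2)$ for some $\gamma$. There is a continuous centered Gaussian process $G$ on $[0,1)$, with variance \eqref{sigma} and covariance \eqref{cov}, with the following properties.
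\begin{enumerate}
\item[(i)] For every $\eta>0$, the process $n^{-1/2}\bigl(C_{n,\lfloor\alpha n\rfloor}-n\varphi(\alpha)\bigr)$ converges in law to $G$ in $D[0,1-\eta]$.
\item[(ii)] Assume $H(\gamma,4)$ with $\gamma>1/2$, and let $k=k_n\le n/2$ satisfy $k/\sqrt n\to\infty$. Then $(C_{n,m})_m$ can be coupled with a copy $G_n$ of $G$ in such a way that
\[
\max_{m\le n-k}\bigl|C_{n,m}-n\varphi(m/n)-\sqrt n\,G_n(m/n)\bigr|=o_P\bigl(\sqrt n\,(n/k)^{2\gamma-1}\bigr).
\]
\end{enumerate}
\end{theo}

For small costs the Gaussian behaviour lasts until the end. Here we put $C_{n,n}=C_{n,n-1}$.

\begin{theo}\label{th:light}
If the cost, after subtraction of a constant, satisfies $H(\gamma,2)$ with $1/4\le\gamma<1/2$, then $\varphi$ and $G$ extend continuously to $[0,1]$, and the convergence in Theorem \ref{th:gauss}(i) holds in $D[0,1]$.
\end{theo}

\subsubsection*{The last $O(\sqrt n)$ steps}
For $\gamma>1/2$, a limit theorem requires some regularity. We say that $R(\gamma)$ holds if $H(\gamma,4)$ holds and there are a real number $\mu$ and a bounded measurable function $g$ on $(0,\frac12]\times[0,1]$ such that $v\mapsto g(v,\cdot)$ is continuous in $L^2[0,1]$, $\int g(v,u)^2du=O(v)$, and
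\[
s^{1/2-\gamma}\,\E Z_s\to\mu,\qquad \sqrt s\;\E\bigl[(s^{-\gamma}Z_s-g(V_s/s,U))^2\bigr]\to0 .
\]
We check in Section \ref{sec:tree} that the three algorithms satisfy this condition.

Let $F(t)=(F_i(t))_{i\ge1}$, $t>0$, be the fragmentation of Aldous and Pitman \cite{AP}, so that $F(e^{-r})$ is the standard additive coalescent. A fragment of mass $s$ splits into $vs$ and $(1-v)s$ at rate $\sqrt s\,\nu(dv)$, where \cite{Be}
\[
\nu(dv)=(2\pi)^{-1/2}\bigl(v(1-v)\bigr)^{-3/2}dv,\qquad 0<v\le1/2 .
\]
We give each split an independent uniform mark $u$. With $\omega=2^{\gamma-1/2}\Gamma(\gamma)/\sqrt\pi$, set
\begin{equation}\label{W}
W(\beta)=\sum^{\rm comp}_{t>\beta}s^\gamma g(v,u)+\mu\int_\beta^\infty\Bigl(\sum_iF_i(t)^{\gamma+1/2}-\omega t^{1-2\gamma}\ind_{t>1}\Bigr)dt .
\end{equation}
The first term is the compensated sum over the splits that occur after time $\beta$. The precise meaning of \eqref{W} is the limit of the truncations \eqref{WB}.

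\begin{theo}\label{th:crit}
Assume $R(\gamma)$ with $\gamma>1/2$. For $\beta\ge0$, let
\[
W_n(\beta)=n^{-\gamma}\bigl(C_{n,m}-\varphi_n(m)\bigr),\qquad m=\bigl(n-1-\lfloor\beta\sqrt n\rfloor\bigr)^+ .
\]
Then $W$ is well defined, and $W_n$ converges in law to $W$ in $D[0,\infty)$. Moreover $W_n(0)$ converges in law to $W(0)$, together with its first two moments.
\end{theo}

\subsubsection*{The variance constants}
Let $Q$ be a chi-square variable with three degrees of freedom, and set
\[
\ell(z)=\int_1^zt^{\gamma-2}dt,\quad \Delta(v)=-v\ell(v)-(1-v)\ell(1-v),\quad \Theta=\frac{\mu\,\Gamma(\gamma)}{\sqrt2\,\Gamma(\gamma-\frac12)} .
\]

\begin{theo}\label{th:const}
Assume $R(\gamma)$ with $\gamma>1/2$. Then
\begin{gather*}
w:=\Var W(0)=\frac{\Gamma(2\gamma-1)}{\sqrt2\,\Gamma(2\gamma-\frac12)}\iint\bigl(g(v,u)-\Theta\Delta(v)\bigr)^2\nu(dv)\,du,\\
\kappa:=\lim_{\alpha\to1}(1-\alpha)^{4\gamma-2}\sigma^2(\alpha)=w\,\E Q^{2\gamma-2}+\Theta^2\Var\ell(Q).
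\end{gather*}
In particular $\kappa>0$, unless $\mu=0$ and $g=0$ almost everywhere.
\end{theo}

Together, Theorems \ref{th:gauss} and \ref{th:const} give the following corollary. It shows that the order in Theorem \ref{th:max} cannot be improved.

\begin{coro}\label{cor}
Assume $R(\gamma)$ with $\gamma>1/2$. If $\sqrt n=o(k)$ and $k=o(n)$, then
\[
\frac{C_{n,n-k}-n\varphi(1-k/n)}{\sqrt n\,(n/k)^{2\gamma-1}}\ \xrightarrow{\ law\ }\ \mathcal N(0,\kappa).
\]
\end{coro}

For the three algorithms we obtain the following values, in which $\mathsf G$ is Catalan's constant.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|c|}
\hline
Cost&$\gamma$&$\mu$&$w$&$\kappa$\\\hline\hline
QF&$3/2$&$1/2$&$\frac5{12}-\frac\pi8$&$\frac14$\\\hline
QFB&$1$&$\sqrt{\pi/2}$&$\frac32-\frac{\pi^2}8$&$\frac12$\\\hline
QFW&$1$&$\sqrt{2/\pi}$&$\frac{4\log2+8\mathsf G}{\pi^2}-1\approx0.0234$&$\frac{4\log2+8\mathsf G-4}{\pi^2}-\frac12\approx0.1181$\\\hline
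\end{tabular}
\end{center}

\begin{rema}
For QFW, \eqref{phiasym} below gives $\varphi(\alpha)\sim\frac2\pi\log\frac1{1-\alpha}$. By Theorem \ref{th:max}, for every sequence $1\le k=o(n)$,
\[
\frac{C^{QFW}_{n,n-k}}{n\log\bigl(n/(k\vee\sqrt n)\bigr)}\longrightarrow\frac2\pi\quad\text{in }L^4 .
\]
The case $k=1$ is Conjecture 1.3 of \cite{CM}, which also follows from \cite{KP}. The general case shows that the last $k$ steps are negligible only if $k\le n^{1/2+o(1)}$, and not for all $k=o(n)$ as stated in \cite[Remark 1.7]{CM}.
\end{rema}

\subsection{The three regimes, and earlier work}
The process has a \emph{sparse} regime $n-m\gg\sqrt n$, a \emph{transition} regime in which $n-m$ is of order $\sqrt n$, and an \emph{almost full} regime $n-m\ll\sqrt n$; see \cite{AP,CL}. Theorem \ref{th:gauss} covers the whole of the first, and Theorem \ref{th:crit} the other two.

In the sparse regime, Kolokoltsov \cite{Ko} proved central limit theorems for the empirical measure of Marcus--Lushnikov processes on bounded time intervals, that is, for $m\le(1-\eta)n$. Theorem \ref{th:gauss}(i) is in the same spirit. Closest to Theorem \ref{th:gauss}(ii) is the work of Janson \cite{Ja} on one particular cost, the displacement in hashing with linear probing. Extending \cite{FPV}, he found its limit law at a single value of $m$ in every regime, and this law is normal when $n-m\gg\sqrt n$ (see \cite{KLP} for a rate when $m/n$ stays away from $1$). We follow him in viewing the cost as a conditioned sum of independent variables.

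In the transition regime, \cite[Theorem 1.5]{CM} treats QF. Marckert and Varin \cite[Theorem 4.4]{MV} treat a class of parking costs governed by the size of one block. These are limit theorems for uncentered costs. In our notation they correspond to $g=0$ and $\gamma>1$, and they do not cover QFW or QFB.

For total costs, the method of moments has given limit laws for the costs $(x+y)^a$ (Fill, Kapur and Panholzer \cite{FKP}) and for QFW and QFB (Kuba and Panholzer \cite{KP}). So the law of $W(0)$ in these cases, including its variance, is not new. To our knowledge the new results are the uniform bound, the Gaussian approximation of the process up to the transition, the process $W$ when $g\ne0$, the formula for $\kappa$, and their validity for general costs. In particular, we know of no earlier limit law for the partial costs of QFW or QFB when $m/n\to1$ and the run is not complete.

Section \ref{sec:tree} describes the clusters at a fixed step. In Section \ref{sec:max} we read the process backwards and prove Theorem \ref{th:max}. Section \ref{sec:gauss} contains the proofs of Theorems \ref{th:gauss} and \ref{th:light}, Section \ref{sec:crit} that of Theorem \ref{th:crit}, and Section \ref{sec:const} that of Theorem \ref{th:const}.

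The letter $K$ denotes constants that may change from line to line. They depend only on the constants in the hypotheses, on fixed exponents, and on the parameters shown as subscripts. We assume $n\ge16$, since Theorem \ref{th:max} is trivial for bounded $n$.

\section{The spanning tree model and its Borel clusters}\label{sec:tree}

\subsection{The clusters after $m$ steps}
Let $\T_\alpha$ be a Galton--Watson tree with Poisson$(\alpha)$ offspring. Its edges carry independent \emph{labels}, uniform on $[0,\alpha]$, and independent marks. We write $\E_\alpha$ for the corresponding expectation and $\delta=1-\alpha$. The size $N$ of $\T_\alpha$ has law $b_\alpha$, mean $1/\delta$ and variance $\alpha/\delta^3$. Given $N=s$, the tree has the shape of a uniform labelled tree. Inserting its edges by increasing label therefore gives a process with $s$ particles, whose total cost we call $X$.

Let $\G_m$ be generated by the partitions of the vertex set after steps $m,m+1,\dots$ and by the marks $U_j$, $j>m$. These $\sigma$-fields decrease with $m$, and $c_m$ is $\G_{m-1}$-measurable. The next lemma is classical \cite{Pi}.

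\begin{lemm}\label{lem:struct}
Let $1\le m\le n-1$ and $k=n-m$. Given $\G_m$, the $k$ clusters are spanned by independent uniform trees, whose $m$ edges were inserted in uniform order. Label these edges by the order statistics of $m$ independent uniform variables on $[0,\alpha]$, where $0<\alpha<1$. Then the clusters, listed in random order, are $k$ independent copies of $\T_\alpha$ conditioned on having total size $n$.
\end{lemm}

\begin{proof}
Consider the number of ways to complete an edge-ordered forest through a prescribed sequence of later partitions. It is a product of block sizes, so it depends only on these partitions. This proves the first assertion. A forest with component sizes $x_1,\dots,x_k$ lies in $n^{k-2}\prod x_i$ trees. Hence the probability of $(x_1,\dots,x_k)$ is proportional to $\prod x_i^{x_i-1}/x_i!$, and so to $\prod b_\alpha(x_i)$.
\end{proof}

From now on $x_1,\dots,x_k$ are the cluster sizes after step $m$. The $m$th edge is uniform among the $m$ edges present, so for any test function $\psi$,
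\begin{equation}\label{back}
\E\bigl[\psi(s_m,S_m,U_m)\mid\G_m\bigr]=\frac1m\sum_{i=1}^k(x_i-1)\,\E\psi(V_{s},s-V_{s},U)\big|_{s=x_i}.
\end{equation}
In particular $\E[c_m\mid\G_m]=m^{-1}\sum_if(x_i)$, where $f(s)=(s-1)\E Z_s$ and $f(1)=0$.

Write $b=b_1$. Counting trees with a distinguished edge gives
\begin{equation}\label{split}
\P(V_s=x)=\frac s{s-1}\,\frac{b(x)b(s-x)}{b(s)}\qquad(x<s/2),
\end{equation}
and half of this expression when $x=s/2$. Since $b(s)=(2\pi)^{-1/2}s^{-3/2}(1+O(1/s))$, we get
\begin{equation}\label{splitlim}
\P(V_s=x)\le Kx^{-3/2},\qquad\sqrt s\,\E\psi(V_s/s)\to\int\psi\,d\nu ,
\end{equation}
for every continuous $\psi$ that is $O(v^a)$ for some $a>1/2$.

It follows that a cost $(x+y)^\gamma g(x/(x+y),u)$ satisfies $R(\gamma)$, with $\mu=\iint g\,d\nu\,du$, as soon as $g$ is as in the definition of $R(\gamma)$ and $\int|g|\,du=O(v^a)$ for some $a>1/2$. This covers QFW, with $g=v$, and QFB, with $g=(1-v)\ind_{u\le v}+v\ind_{u>v}$. For QF we have $Z_s\le s$ and $\E Z_s=s/2$, so $R(3/2)$ holds with $g=0$.

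Finally, $\P(V_s=x)=b(x)(1+O(x/s))$ for $x\le s/2$. Hence the costs $(x\wedge y)^a$ fall under Theorem \ref{th:light} when $0\le a<1/2$, while they fall under Theorem \ref{th:crit} when $a>1/2$.

\subsection{Estimates for the Borel distribution}
We have $b_\alpha(s)=\alpha^{-1}b(s)(\alpha e^{\delta})^s$, where $\alpha e^\delta\le e^{-\delta^2/2}$ and $\log(\alpha e^\delta)\sim-\delta^2/2$ as $\delta\to0$. This has two consequences. First, for $q>1/2$ and $0<\alpha<1$,
\begin{equation}\label{mom}
\E_\alpha[N^q;N\ge2]\le K\alpha\,\delta^{1-2q}.
\end{equation}
Second, suppose that $|h_\delta(z)|\le K(z^a+z^{a'})$ with $a,a'>1/2$, and that $h_\delta(z_\delta)\to h(z)$ whenever $\delta\to0$ and $z_\delta\to z>0$. Then, by dominated convergence,
\begin{equation}\label{abel}
\delta^{-1}\,\E_\alpha h_\delta(\delta^2N)\longrightarrow\int_0^\infty h(z)\frac{e^{-z/2}}{\sqrt{2\pi z^3}}\,dz=\E\bigl[h(Q)/Q^2\bigr].
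\end{equation}

By \eqref{split} and the identity
\begin{equation}\label{tilt}
b_\alpha(x)b_\alpha(y)=\frac{b_\alpha(x+y)}\alpha\,\frac{b(x)b(y)}{b(x+y)},
\end{equation}
definition \eqref{phi} reads $\varphi'(\alpha)=(\delta/\alpha)\,\E_\alpha f(N)$. Under $H(\gamma,2)$ with $\gamma>0$, we have $|f(s)|\le As^{\gamma+1/2}$, and
\begin{equation}\label{phibounds}
|\varphi'(\alpha)|\le K\delta^{1-2\gamma},\qquad|\varphi''(\alpha)|\le K\delta^{-2\gamma}.
\end{equation}
Indeed, for $\alpha\ge1/2$ these follow from \eqref{mom} and $\partial_\alpha b_\alpha(s)=b_\alpha(s)(\delta s-1)/\alpha$. On $[0,1/2]$, the series for $\varphi'$ and its derivative converge geometrically. Under $R(\gamma)$, \eqref{abel} gives
\begin{equation}\label{phiasym}
\delta^{2\gamma-1}\varphi'(1-\delta)\longrightarrow\mu\,\E Q^{\gamma-3/2}=\mu\omega\qquad(\delta\to0).
\end{equation}

\subsection{Removing the conditioning}
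We use a device that goes back to Le Cam \cite{LC}. Take $\alpha=m/n$, so that $\delta=k/n$, and let $T_l$ be the sum of $l$ independent variables with law $b_\alpha$. By Lemma \ref{lem:struct}, the law of the first $k-l$ clusters has density $\rho(n-x_1-\dots-x_{k-l})$ with respect to that of independent copies of $\T_\alpha$, where
\[
\rho(j)=\P(T_l=j)/\P(T_k=n).
\]

\begin{lemm}\label{lem:dens}
Let $\sqrt n\le k\le n-1$ and $0<\eps<1$.
\begin{enumerate}
\item[(a)] If $\eps k\le l\le k$, then $\rho\le K_\eps$.
\item[(b)] If $k/\sqrt n\to\infty$, $k\le n/2$, $l/k\to\eps$ and $(\delta j-l)/\sqrt m\to z$, then $\rho(j)\to\eps^{-1/2}e^{-z^2/(2\eps)}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The Borel--Tanner formula states that $\P(T_l=j)=\frac lj\P(\Poi(\alpha j)=j-l)$. In particular $\P(T_k=n)=\delta\,\P(\Poi(m)=m)\ge\delta/(3\sqrt m)$. By Stirling's formula,
\[
\P(\Poi(\lambda)=i)\le K\lambda^{-1/2}\exp\bigl(-(\lambda-i)_+^2/(4\lambda)\bigr).
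\]
If $j\ge\eps n/2$, this gives $\P(T_l=j)\le K_\eps\delta/\sqrt m$ at once. If $j<\eps n/2$, then $\alpha j-(j-l)=l-\delta j\ge\eps k/2$, so that
\[
\P(T_l=j)\le Kk\alpha^{-1/2}j^{-3/2}e^{-\eps^2k^2/(16j)}\le K_\eps k\alpha^{-1/2}k^{-3}\le K_\eps\delta/\sqrt m .
\]
The last step uses $k\ge\sqrt n$. This proves (a).

In case (b) we have $\sqrt m=o(k)$, hence $l/j\sim\delta$ and $\alpha j\sim\eps m$. The local limit theorem for the Poisson law concludes.
\end{proof}

Let $h$ be a function of a cluster, with value $h_i$ on the $i$th one. Split $\{1,\dots,l\}$ into two groups of at most $2k/3$ indices. Applying (a) and Rosenthal's inequality to each group, we get, for $k\ge\sqrt n$, $l\le k$ and $p\in\{2,4\}$,
\begin{equation}\label{ros}
\Bigl\|\sum_{i\le l}(h_i-\E_\alpha h)\Bigr\|_p\le K\Bigl((l\,\E_\alpha h^2)^{1/2}+(l\,\E_\alpha|h|^p)^{1/p}\Bigr).
\end{equation}

\section{Analysis of partial costs by a backward martingale}\label{sec:max}

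In this section we prove Theorem \ref{th:max}. Set $\delta_j=1-j/n$ and
\[
D_m=C_{n,m}-n\varphi(m/n).
\]
For an interval $I$ of integers, $\osc_ID$ denotes the maximum of $|\sum_{j\in I'}(D_j-D_{j-1})|$ over the subintervals $I'$ of $I$.

We recall Burkholder's inequality \cite[Theorem 21.1]{Bu}. For martingale differences $\xi_j$ and $p\ge2$,
\begin{equation}\label{burk}
\Bigl\|\max_i\Bigl|\sum_{j\le i}\xi_j\Bigr|\Bigr\|_p\le K\Bigl\|\sum_j\E[\xi_j^2\mid\text{past}]\Bigr\|_{p/2}^{1/2}+K\Bigl(\sum_j\E|\xi_j|^p\Bigr)^{1/p}.
\end{equation}

\begin{lemm}\label{lem:lin}
Let $q>1/2$, $|h(s)|\le s^q$ and $h(1)=0$. Let $1\le m\le n-\sqrt n$, $\alpha=m/n$, and $L=m^{-1}\sum_ih(x_i)$. Then
\[
\bigl\|L-(\delta/\alpha)\E_\alpha h(N)\bigr\|_4\le Km^{-1/2}\delta^{1-2q},\qquad\|L\|_4\le K\delta^{2-2q}.
\]
\end{lemm}

\begin{proof}
We have $m\delta^2\ge1/4$, as is seen by separating the cases $m\ge n/2$ and $m<n/2$. By \eqref{mom},
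\[
k\,\E_\alpha h^2\le Km\delta^{2-4q},\qquad k\,\E_\alpha h^4\le Km\delta^{2-8q}\le Km^2\delta^{4-8q}.
\]
So \eqref{ros} gives the first bound. The second follows from \eqref{mom} and $m^{-1/2}\le2\delta$.
\end{proof}

\begin{prop}\label{prop:osc}
Assume $H(\gamma,p)$ with $\gamma>0$. If $I\subset[1,n-\sqrt n]$, then
\[
\|\osc_ID\|_p\le K\Bigl[\Bigl(\sum_{j\in I}\delta_j^{1-4\gamma}\Bigr)^{1/2}+\Bigl(\sum_{j\in I}\delta_j^{1-2p\gamma}\Bigr)^{1/p}+\sum_{j\in I}j^{-1/2}\delta_j^{-2\gamma}\Bigr].
\]
\end{prop}

\begin{proof}
Write $D_j-D_{j-1}=\xi_j+\eta_j+r_j$, where
\[
\xi_j=c_j-\E[c_j\mid\G_j],\qquad\eta_j=\E[c_j\mid\G_j]-\varphi'(j/n).
\]
The remainder $r_j$ is deterministic, and $|r_j|\le K\delta_j^{-2\gamma}/n$ by \eqref{phibounds}. Lemma \ref{lem:lin}, applied to $f$ with $q=\gamma+\frac12$, gives
\begin{equation}\label{eta}
\|\eta_j\|_4\le Kj^{-1/2}\delta_j^{-2\gamma}.
\end{equation}
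These two bounds account for the last sum.

Read in the order of decreasing $j$, the $\xi_j$ are martingale differences. For $r\in\{2,p\}$, \eqref{back} and Lemma \ref{lem:lin} with $q=r\gamma+\frac12$ give
\[
\bigl\|\E[|c_j|^r\mid\G_j]\bigr\|_4\le K\delta_j^{1-2r\gamma}.
\]
Now \eqref{burk} produces the first two sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
By homogeneity we may take $A=1$. Suppose first that $k\ge\sqrt n$, and put $\delta=k/n$. For $a>1$ we have $\sum_{j\le n-k}\delta_j^{-a}\le Kn\delta^{1-a}$. Take $I=[1,n-k]$ in Proposition \ref{prop:osc}. Since $\gamma>1/2$, the first and third terms are at most $K\sqrt n\,\delta^{1-2\gamma}$; in the third, the indices $j\le n/2$ contribute $O(\sqrt n)$. The second term is at most
\[
K\sqrt n\,\delta^{1-2\gamma}(n\delta^2)^{1/p-1/2}\le K\sqrt n\,\delta^{1-2\gamma}.
\]

For the last steps we use only that $\sum_ix_i^q\le n^q$ when $q\ge1$. By \eqref{back}, for $j\ge n/2$ and $r\in\{2,p\}$,
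\begin{equation}\label{crude}
|\E[c_j\mid\G_j]|\le Kn^{\gamma-1/2},\qquad\E[|c_j|^r\mid\G_j]\le Kn^{r\gamma-1/2}.
\end{equation}
Hence, by \eqref{burk}, for $I\subset(n-\sqrt n,n-1]$,
\begin{equation}\label{last}
\|\osc_IC_{n,\cdot}\|_p\le Kn^\gamma\bigl(|I|/\sqrt n\bigr)^{1/p}.
\end{equation}
Over these steps $\varphi_n$ varies by at most $Kn^{\gamma-1/2}$, by \eqref{phibounds}. The case $k<\sqrt n$ follows from \eqref{last} and the case $k=\lceil\sqrt n\rceil$.
\end{proof}

\section{The sparse regime: proofs of Theorems \ref{th:gauss} and \ref{th:light}}\label{sec:gauss}

Condition $H(\gamma,p)$ gets weaker as $\gamma$ increases. So, until Subsection \ref{sub:light}, we may assume $H(\gamma,p)$ with $\gamma>1/2$.

\subsection{The covariance}
To a cluster with size $N$ and total cost $X$ we attach the variable
\[
y_\alpha=X-\varphi(\alpha)N-\varphi'(\alpha)(\delta N-1),\qquad\delta=1-\alpha .
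\]

\begin{lemm}\label{lem:y}
We have $\E_\alpha y_\alpha=\E_\alpha[y_\alpha N]=0$, and $\E_\alpha|y_\alpha|^r\le K\delta^{1-2r\gamma}$ for $r\in\{2,p\}$.
\end{lemm}

\begin{proof}
Let $a(s)=\E C_{s,s-1}$ and $\Phi(\alpha)=\E_\alpha X$. Conditioning on the last step gives
\[
(s-1)a(s)=f(s)+s\sum_{x=1}^{s-1}\frac{b(x)b(s-x)}{b(s)}\,a(x).
\]
Using this and \eqref{tilt},
\begin{align*}
\Phi'(\alpha)&=\sum_sa(s)b_\alpha(s)\Bigl(\frac{s-1}\alpha-s\Bigr)\\
&=\frac{\E_\alpha f(N)}\alpha+\sum_{x,y}y\,a(x)b_\alpha(x)b_\alpha(y)=\frac{\varphi'(\alpha)+\Phi(\alpha)}\delta .
\end{align*}
Since $\Phi(0)=0$, we get $\Phi=\varphi/\delta$, that is, $\E_\alpha y_\alpha=0$. The first line also reads $\E_\alpha[X(\delta N-1)]=\alpha\Phi'=\alpha\varphi'/\delta+\alpha\varphi/\delta^2$. Moreover $\E_\alpha[N(\delta N-1)]=\alpha/\delta^2$ and $\E_\alpha(\delta N-1)^2=\alpha/\delta$. Therefore $\E_\alpha[y_\alpha(\delta N-1)]=0$.

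Given $N=s$, put $z=\delta^2s$. Then
\begin{equation}\label{yscale}
\begin{split}
\delta^{2\gamma}y_\alpha={}&z^\gamma\,\frac{X-s\varphi(1-s^{-1/2})}{s^\gamma}+z\,\delta^{2\gamma-2}\bigl(\varphi(1-\delta z^{-1/2})-\varphi(1-\delta)\bigr)\\
&-\delta^{2\gamma-1}\varphi'(\alpha)(z-\delta).
\end{split}
\end{equation}
The fraction is bounded in $L^p$, by Theorem \ref{th:max}. By \eqref{phibounds}, the second term is at most $Kz\,|\int_{z^{-1/2}}^1t^{1-2\gamma}dt|$ in absolute value. Also $\delta\le\sqrt z$. Hence
\begin{equation}\label{ydom}
\E\bigl[|\delta^{2\gamma}y_\alpha|^p\mid N=s\bigr]^{1/p}\le K\bigl(z^{1/2}+z^{\gamma+1}\bigr),
\end{equation}
and \eqref{mom} concludes.
\end{proof}

Thus $y_\alpha$ is the residual in the linear regression of $X$ on $N$, and $\sigma^2(\alpha)=\delta\,\E_\alpha y_\alpha^2$.

For $\alpha\le\theta<1$, the \emph{$\alpha$-clusters} of $\T_\theta$ are the components formed by the edges with label at most $\alpha$. Let $Y(\alpha)$ be the sum of $y_\alpha$ over the $\alpha$-clusters. The covariance of $G$ will be
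\begin{equation}\label{cov}
\Lambda(\alpha,\alpha')=(1-\theta)\,\E_\theta\bigl[Y(\alpha)Y(\alpha')\bigr],\qquad\theta\ge\alpha\vee\alpha'.
\end{equation}

\begin{lemm}\label{lem:Y}
The right side of \eqref{cov} does not depend on $\theta$, and $\E_\theta Y(\alpha)=\E_\theta[Y(\alpha)N]=0$. If $1-\alpha\le R(1-\theta)$, then
\[
\E_\theta|Y(\alpha)|^r\le K_R(1-\theta)^{1-2r\gamma},\qquad r\in\{2,p\}.
\]
\end{lemm}

\begin{proof}
Explore the $\alpha$-clusters one at a time, starting from the root. They are independent copies of $\T_\alpha$. Given the $i$th one, with size $N_i$, the number $O_i$ of its child edges with label above $\alpha$ is Poisson with mean $(\theta-\alpha)N_i$. The number $\tau$ of $\alpha$-clusters is the first time at which $\sum_{i\le\tau}(O_i-1)=-1$.

So $\tau$ is a stopping time. It is also the total progeny of a Galton--Watson process whose offspring has mean $(\theta-\alpha)/(1-\alpha)\le1-1/R$ and variance at most $2/(1-\theta)$. Hence
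\[
\E\tau=\frac{1-\alpha}{1-\theta}\le R,\qquad\E\tau^2\le\frac{K_R}{1-\theta}.
\]

Both $Y(\alpha)$ and $(1-\theta)N-1=\sum_{i\le\tau}\bigl((1-\theta)N_i+O_i-1\bigr)$ are centered random walks stopped at $\tau$. Given the $i$th cluster, the $i$th increment of the second walk has mean $(1-\alpha)N_i-1$. By Lemma \ref{lem:y}, the increments of the two walks are uncorrelated. Wald's identities now give $\E_\theta Y(\alpha)=\E_\theta[Y(\alpha)N]=0$ and $\E_\theta Y(\alpha)^2=\E\tau\,\E_\alpha y_\alpha^2$. For $p=4$, \eqref{burk} gives
\[
\E_\theta Y(\alpha)^4\le K\bigl(\E\tau^2\,(\E_\alpha y_\alpha^2)^2+\E\tau\,\E_\alpha y_\alpha^4\bigr).
\]
The moment bounds follow from Lemma \ref{lem:y}.

Finally, let $\theta'=\alpha\vee\alpha'$. The pair $(Y(\alpha),Y(\alpha'))$ is additive over the $\theta'$-clusters, whose expected number is $(1-\theta')/(1-\theta)$. Wald's identity shows that \eqref{cov} takes the same value at $\theta$ and at $\theta'$.
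\end{proof}

\subsection{Proof of Theorem \ref{th:gauss}}
In Steps 1 to 3 we assume $H(\gamma,4)$, $k\le n/2$ and $k/\sqrt n\to\infty$. We write
\[
\delta=k/n,\qquad\theta=1-\delta,\qquad\Sigma=\sqrt n\,\delta^{1-2\gamma}.
\]
Note that $n\delta^2\to\infty$.

\subsubsection*{Step 1: equicontinuity}
Fix $R\ge2$ and $0<h<1$. By Theorem \ref{th:max},
\begin{equation}\label{E1}
\Bigl\|\max_{m\le n-Rk}|D_m|\Bigr\|_4\le KR^{1-2\gamma}\Sigma ,
\end{equation}
an empty maximum being $0$. Cut the steps $j\ge1$ of $(n-Rk,n-k]$ into at most $2R/h$ intervals $I$ of $\lceil hk\rceil$ integers, the last one possibly shorter. Each of them satisfies
\[
\sum_{j\in I}j^{-1/2}\le K\sqrt{Rh}\;\delta\sqrt n .
\]
Indeed, if $R\delta\le1/2$ then $j\ge n/2$; otherwise the sum is at most $2\sqrt{|I|}$, and $1/\delta<2R$. Proposition \ref{prop:osc} gives
\[
\E(\osc_ID/\Sigma)^4\le K\bigl(R^2h^2+h/(n\delta^2)\bigr).
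\]
Summing over $I$ and using \eqref{E1}, we obtain
\begin{equation}\label{E2}
\limsup_n\ \Sigma^{-1}\Bigl\|\max_{\substack{m,m'\le n-k\\|m-m'|\le hk}}|D_m-D_{m'}|\Bigr\|_4\le K\bigl(R^{1-2\gamma}+Rh^{1/4}\bigr).
\end{equation}
The constant $K$ does not depend on the sequence $k_n$. The right side is small if $R$ is large and then $h$ is small.

\subsubsection*{Step 2: finite-dimensional laws}
Let $\alpha_1,\dots,\alpha_d\in[0,\theta]$, possibly depending on $n$, satisfy $1-\alpha_i\le R\delta$. By Lemma \ref{lem:Y}, the matrix $\bigl(\delta^{4\gamma-2}\Lambda(\alpha_i,\alpha_j)\bigr)$ is bounded. We claim that, along any subsequence on which it converges to some $\Lambda^*$,
\begin{equation}\label{fdd}
\bigl(D_{\lfloor n\alpha_i\rfloor}/\Sigma\bigr)_{i\le d}\ \xrightarrow{\ law\ }\ \mathcal N(0,\Lambda^*).
\end{equation}

Let $m=n-k$, and label the first $m$ edges in $[0,\theta]$ as in Lemma \ref{lem:struct}. Let $\alpha$ be one of the $\alpha_i$, and let $J$ be the number of labels not exceeding $\alpha$. Then $J$ is binomial, with mean $n\alpha$ and variance at most $n(\theta-\alpha)\le Rk$. There are $n-J$ $\alpha$-clusters in all. Writing $Y_i$ for the value of $Y$ on the $i$th cluster, we have
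\begin{align*}
\sum_{i=1}^kY_i(\alpha)&=C_{n,J}-n\varphi(\alpha)-\varphi'(\alpha)(J-n\alpha)\\
&=D_J+O\bigl(\delta^{-2\gamma}(J-n\alpha)^2/n\bigr),
\end{align*}
by \eqref{phibounds}. The error is $O_P(\delta^{1-2\gamma})=o_P(\Sigma)$. Since $J-n\alpha=o_P(k)$, \eqref{E2} gives $D_J-D_{\lfloor n\alpha\rfloor}=o_P(\Sigma)$. It is therefore enough to prove \eqref{fdd} for $\Sigma^{-1}\sum_{i\le k}\mathbf Y_i$, where $\mathbf Y_i=(Y_i(\alpha_1),\dots,Y_i(\alpha_d))$.

Fix $\eps\in(0,1)$ and let $l=\lceil\eps k\rceil$. For independent copies of $\T_\theta$, consider the pair
\[
\Bigl(\Sigma^{-1}\sum_{i\le k-l}\mathbf Y_i,\ \ m^{-1/2}\sum_{i\le k-l}(\delta x_i-1)\Bigr).
\]
Its two components are centered and uncorrelated, by Lemma \ref{lem:Y}. By the same lemma and \eqref{mom}, the fourth moments of the summands add up to $O(1/(n\delta^2))$. By Lyapunov's theorem, the pair converges to a pair of independent variables with laws $\mathcal N(0,(1-\eps)\Lambda^*)$ and $\mathcal N(0,1-\eps)$.

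By Lemma \ref{lem:dens}, conditioning on the total size multiplies the law of the pair by a bounded density. This density is a function of the second component only, and it converges locally uniformly. The limit law of the first component is therefore unchanged by the conditioning. By \eqref{ros} and Lemma \ref{lem:Y}, the last $l$ clusters contribute at most $K_R\sqrt\eps$ in $L^2$ to each coordinate. Letting $\eps\to0$ proves \eqref{fdd}.

\subsubsection*{Step 3: the coupling}
Take first $k=\lfloor\eta n\rfloor$ with $\eta\le1/2$. Then \eqref{E2} and \eqref{fdd} prove (i), and the existence of a continuous version of $G$. By Fatou's lemma, for every fixed $\delta\le1/2$, the process $\delta^{2\gamma-1}G$ inherits \eqref{E1} and \eqref{E2}: its supremum on $[0,1-R\delta]$, and its modulus of continuity on $[0,1-\delta]$ at scale $h\delta$, are at most $K(R^{1-2\gamma}+Rh^{1/4})$ in $L^4$. Here $K$ does not depend on $\delta$.

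Now let $k_n$ be general, and consider the grid $\alpha_i=(\theta-ih\delta)^+$, $0\le i\le R/h$. On $[0,\theta]$, each of the processes $D_{\lfloor n\alpha\rfloor}/\Sigma$ and $\delta^{2\gamma-1}G(\alpha)$ is close to the step function that vanishes for $\alpha\le1-R\delta$ and takes the value at the nearest grid point otherwise. The uniform distance is at most $K(R^{1-2\gamma}+Rh^{1/4})+o(1)$ in $L^4$.

By Step 2, the Prokhorov distance between the laws of the two vectors of grid values tends to $0$. By Strassen's theorem, these vectors can be coupled so that their difference tends to $0$ in probability. We extend the coupling to the two processes by means of their conditional laws. Letting $R\to\infty$ and $Rh^{1/4}\to0$ slowly enough with $n$ proves (ii).

\subsubsection*{Step 4: costs with two moments}
Assume only $H(\gamma,2)$. The bounded cost $\hat c\,\ind_{|\hat c|\le L}$ satisfies $H(1,4)$, so (i) holds for it. By dominated convergence, the remainder $\hat c\,\ind_{|\hat c|>L}$ satisfies $H(\gamma+1,2)$ with a constant $A_L$ that tends to $0$ as $L\to\infty$.

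Both $D$ and $Y$ are linear in the cost. By Theorem \ref{th:max}, the truncation changes $n^{-1/2}D_{\lfloor n\alpha\rfloor}$ by at most $K_\eta A_L$ in $L^2$, uniformly on $[0,1-\eta]$. By Lemma \ref{lem:Y}, the covariances of the truncated costs converge to $\Lambda$. So the processes in (i) are tight, and every limit point is continuous, centered and Gaussian with covariance $\Lambda$. \qed

\subsection{Proof of Theorem \ref{th:light}}\label{sub:light}
Subtracting a constant from the cost does not change $D$, so we assume $H(\gamma,2)$ with $1/4\le\gamma<1/2$. By \eqref{phibounds}, $\varphi'$ is bounded. For $\eta\le1/2$ and $I=((1-\eta)n,n-\sqrt n]$, Proposition \ref{prop:osc} gives
\[
\|\osc_ID\|_2\le K\sqrt n\,\eta^{1-2\gamma}.
\]

For $j>n-\sqrt n$, \eqref{back} gives $\E[c_j^2\mid\G_j]\le Kn^{2\gamma-1/2}$. With H\"older's inequality, it also gives
\[
|\E[c_j\mid\G_j]|\le\frac Kn\sum_ix_i^{\gamma+1/2}\le K\delta_j^{1/2-\gamma}\le Kn^{\gamma/2-1/4}.
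\]
Over these steps $n\varphi(j/n)$ varies by $O(n^\gamma)$. So the oscillation of $D$ over them is $O(n^\gamma+n^{\gamma/2+1/4})=o(\sqrt n)$ in $L^2$. Together with Theorem \ref{th:gauss}(i), these bounds give tightness in $D[0,1]$, with continuous limit points that agree in law with $G$ on $[0,1)$. \qed

\section{The transition and almost full regimes: proof of Theorem \ref{th:crit}}\label{sec:crit}

We use the following theorem of Evans and Pitman \cite{EP}; see \cite[Proposition 2 and Theorem 3]{AP}. Start from $n$ masses $1/n$, and let each pair $x,y$ merge at rate $x+y$. Then the ranked masses at time $\frac12\log n+r$, as a process indexed by $r\in\mathbb R$, converge in law to $F(e^{-r})$, for the Skorokhod topology of $\ell^1$-valued paths. The limit has no fixed jump times.

At time $\frac12\log n-\log t$, the number of masses is $1+\mathrm{Bin}(n-1,t/\sqrt n)$. It is equivalent to $t\sqrt n$ in probability, uniformly for $t$ in compact subsets of $(0,\infty)$. The convergence to $F$ therefore persists, on such compact sets, if step $j$ is given the date
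\[
t_j=(n-j)/\sqrt n .
\]
Note that $W_n(\beta)$ is the sum of $n^{-\gamma}\bigl(c_j-\varphi_n(j)+\varphi_n(j-1)\bigr)$ over the steps with $t_j>\beta$.

\subsection{Truncation}
Let $\chi$ be continuous and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $B\ge2$, put $I_B(\beta)=(\beta,\infty)\cap(1/B,B]$ and
\[
g_B(s,v,u)=s^\gamma g(v,u)\,\chi(B^4sv),\qquad h_B(s)=\sqrt s\iint g_B(s,v,u)\,\nu(dv)\,du .
\]
The function $h_B$ is continuous on $[0,1]$ and vanishes near $0$. Define
\begin{equation}\label{WB}
\begin{split}
W^B(\beta)={}&\sum_{\text{splits in }I_B(\beta)}g_B(s,v,u)\\
&+\int_{I_B(\beta)}\Bigl(\sum_i\bigl(\mu F_i(t)^{\gamma+1/2}-h_B(F_i(t))\bigr)-\mu\omega t^{1-2\gamma}\ind_{t>1}\Bigr)dt .
\end{split}
\end{equation}
The first sum has at most $B^4$ nonzero terms. For the discrete process, let
\[
g_{B,j}=g_B\Bigl(\frac{s_j+S_j}n,\frac{s_j}{s_j+S_j},U_j\Bigr),\qquad e_j=n^{-\gamma}c_j-g_{B,j},
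\]
and
\[
W_n^B(\beta)=\sum_{t_j\in I_B(\beta)}\Bigl(g_{B,j}+\E[e_j\mid\G_j]-n^{-\gamma}\bigl(\varphi_n(j)-\varphi_n(j-1)\bigr)\Bigr).
\]

We shall use twice the following remark. If $q>1$ and $\psi(s)=o(s^q)$, then
\begin{equation}\label{small}
\sum_i\psi(x_i)=o(n^q),\quad\text{uniformly over the partitions $(x_i)$ of $n$.}
\end{equation}
Indeed, $|\psi(s)|\le\eps s^q+K_\eps s$ for every $\eps>0$.

\begin{lemm}\label{lem:trunc}
$\displaystyle\limsup_n\Bigl\|\sup_{\beta\ge0}|W_n(\beta)-W_n^B(\beta)|\Bigr\|_2\le K\bigl(B^{1-2\gamma}+B^{-1/2}\bigr)$.
\end{lemm}

\begin{proof}
The steps with $t_j>B$ contribute at most $KB^{1-2\gamma}$, by Theorem \ref{th:max}. The steps with $t_j\le1/B$ contribute at most $KB^{-1/2}$, by \eqref{last}. The other steps contribute the backward martingale with increments $e_j-\E[e_j\mid\G_j]$.

By \eqref{splitlim}, $\E[V_s;V_s\le y]\le K\sqrt y$. So, by $R(\gamma)$, the second moment of $e_j$, when step $j$ creates a cluster of size $s$, is at most
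\[
K(s/n)^{2\gamma}\bigl(\eps(s)s^{-1/2}+s^{-1}\sqrt n\,B^{-2}\bigr),\qquad\text{where }\eps(s)\to0 .
\]
Since $2\gamma>1$, \eqref{back} and \eqref{small} give $\E[e_j^2\mid\G_j]\le n^{-1/2}\bigl(KB^{-2}+o(1)\bigr)$. There are at most $B\sqrt n$ such steps. By Doob's inequality they contribute at most $KB^{-1/2}+o(1)$.
\end{proof}

\begin{lemm}\label{lem:conv}
For fixed $B$ and $B'$, the pair $(W_n^B,W_n^{B'})$ converges in law to $(W^B,W^{B'})$ in $D([0,\infty),\mathbb R^2)$. Moreover $W_n^B(0)$ converges in law to $W^B(0)$.
\end{lemm}

\begin{proof}
By Skorokhod's representation theorem, we may assume that the ranked masses converge almost surely to $F$. Then every jump of $F$ in the time window is the limit of one discrete jump: the date and the states on both sides converge, and hence so do $s$ and $v$. The discrete jumps that are not matched in this way have a smaller piece that tends to $0$.

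Give the same mark to matched jumps. Only finitely many of them count, and $g(v,\cdot)$ is $L^2$-continuous in $v$. So the sums of the $g_{B,j}$ converge in probability, for the Skorokhod topology, to the first term of \eqref{WB}.

Next, uniformly over $t_j\in(1/B,B]$ and over the states,
\[
\sqrt n\,\E[e_j\mid\G_j]=\sum_i\bigl(\mu(x_i/n)^{\gamma+1/2}-h_B(x_i/n)\bigr)+o(1).
\]
For the part $n^{-\gamma}c_j$, this follows from \eqref{back}, from $f(s)=(\mu+o(1))s^{\gamma+1/2}$, and from \eqref{small}. For the part $g_{B,j}$, it follows from \eqref{back} and \eqref{split}, by a Riemann sum, since only the clusters larger than $n/B^4$ contribute and there are at most $B^4$ of them. The sum on the right side is a bounded continuous function of the ranked masses in $\ell^1$.

Finally, by \eqref{phiasym},
\[
n^{1/2-\gamma}\bigl(\varphi_n(j)-\varphi_n(j-1)\bigr)=\mu\omega\,t_j^{1-2\gamma}\ind_{t_j>1}+o(1),
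\]
except for at most two values of $j$, at which the left side is bounded. By bounded convergence, the remaining terms of $W_n^B$ converge to the integral in \eqref{WB}, uniformly in $\beta$. The same coupling serves for $B$ and $B'$.
\end{proof}

\subsection{End of the proof}
By the two lemmas and Fatou's lemma,
\[
\bigl\|\sup_\beta|W^B(\beta)-W^{B'}(\beta)|\bigr\|_2\le K\bigl(B^{1-2\gamma}+B^{-1/2}\bigr)\qquad(B'\ge B).
\]
So $W^B$ converges in $L^2$, for the uniform norm, to a c\`adl\`ag process. This is the definition of $W$. The two lemmas and \cite[Theorem 3.2]{Bi} then show that $W_n$ converges in law to $W$, and $W_n(0)$ to $W(0)$. By Theorem \ref{th:max}, $W_n(0)$ is bounded in $L^4$, so its first two moments converge. \qed

\begin{rema}
Each split of $F$ produces a jump $-s^\gamma g(v,u)$ of $W$. If $g$ is not zero almost everywhere, as is the case for QFW and QFB, then $W$ is discontinuous on $(\beta,\infty)$ with positive probability, for every $\beta$. On the other hand, by Step 3 of Section \ref{sec:gauss}, the rescaled processes $\delta^{2\gamma-1}G(1-\delta\,\cdot)$ are tight in the space of continuous functions. So Theorem \ref{th:gauss}(ii) fails for $k\sim\beta\sqrt n$: the condition $k/\sqrt n\to\infty$ is sharp.
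\end{rema}

\section{Analysis of variances: proof of Theorem \ref{th:const}}\label{sec:const}

\subsection{The constant $\kappa$}
Let $\delta\to0$ and $\delta^2s\to z>0$ in \eqref{yscale}. By Theorem \ref{th:crit} and \eqref{phiasym}, the first two moments of $\delta^{2\gamma}y_\alpha$, given $N=s$, converge to those of $z\Psi(z)$, where
\[
\Psi(z)=z^{\gamma-1}W(0)+\mu\omega\bigl(\tfrac12\ell(z)-1\bigr).
\]
Here we have used $\int_{z^{-1/2}}^1t^{1-2\gamma}dt=\frac12\ell(z)$. Take $Q$ independent of $W(0)$. The bound \eqref{ydom} allows us to apply \eqref{abel} to $\E_\alpha y_\alpha^2$, and to the identity $\E_\alpha[y_\alpha N]=0$. We obtain
\[
\delta^{4\gamma-2}\sigma^2(\alpha)\to\E\Psi(Q)^2,\qquad\E\Psi(Q)=0 .
\]

Since $z^{\gamma-1}=1+(\gamma-1)\ell(z)$, the function $\E\Psi(z)$ is affine in $\ell(z)$, with slope
\[
\Theta'=(\gamma-1)\E W(0)+\mu\omega/2 .
\]
So $\E\Psi(z)=\Theta'\bigl(\ell(z)-\E\ell(Q)\bigr)$. At $z=1$ this reads $\E W(0)-\mu\omega=-\Theta'\,\E\ell(Q)$. Multiplying by $\gamma-1$, we find
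\[
\Theta'\,\E Q^{\gamma-1}=(\gamma-\tfrac12)\mu\omega .
\]
As $\E Q^{\gamma-1}=2^\gamma\Gamma(\gamma+\frac12)/\sqrt\pi$, we have $\Theta'=\Theta$. Conditioning on $Q$ in $\E\Psi(Q)^2$ now gives the formula for $\kappa$, with $w=\Var W(0)$.

When $\gamma>1$, \eqref{phiasym} also gives
\begin{equation}\label{mean}
n^{-\gamma}\,\E C_{n,n-1}\longrightarrow\E W(0)+\frac{\mu\omega}{2\gamma-2}=\frac\Theta{\gamma-1},
\end{equation}
in agreement with \cite{KS,FKP}.

\subsection{The constant $w$}
Consider the cost
\[
d(x,y)=(x+y)\ell(x+y)-x\ell(x)-y\ell(y)=(x+y)^\gamma\Delta\bigl(x/(x+y)\bigr).
\]
Its total telescopes to the deterministic value $n\ell(n)$. Since $\Delta(v)=O(v^a)$ for some $a>1/2$, it satisfies $R(\gamma)$ with the function $\Delta$. An integration by parts gives its constant:
\[
\int\Delta\,d\nu=\frac2{\sqrt{2\pi}}\int_0^1v^{\gamma-3/2}(1-v)^{-1/2}dv=\frac{\sqrt2\,\Gamma(\gamma-\frac12)}{\Gamma(\gamma)} .
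\]
Replacing $\hat c$ by $\hat c-\Theta d$ therefore leaves $\Var C_{n,n-1}$ unchanged, turns $\mu$ into $0$, and turns $g$ into $g-\Theta\Delta$. So we may assume that $\mu=0$.

Write $C_{n,n-1}=\sum_j\xi_j+\sum_j\E[c_j\mid\G_j]$. The second sum has variance $o(n^{2\gamma})$. Indeed, by \eqref{eta}, its terms with $t_j>B$ have a total standard deviation at most $KB^{1-2\gamma}n^\gamma$. By \eqref{small}, each of the at most $B\sqrt n$ other terms is $o(n^{\gamma-1/2})$.

By Lemma \ref{lem:lin} and \eqref{crude}, $\|\E[c_j\mid\G_j]\|_2$ is always at most $Kn^{\gamma-1/2}$, and it is at most $K_\eps$ when $j\le(1-\eps)n$. Hence the squares of these norms add up to $o(n^{2\gamma})$. The $\xi_j$ being orthogonal, we get
\[
\Var C_{n,n-1}=\sum_j\E c_j^2+o(n^{2\gamma}).
\]

By \eqref{back}, the sum on the right is the mean total cost for the cost $(x,y)\mapsto\E Z_{x+y}^2$. By $R(\gamma)$ and \eqref{splitlim},
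\[
s^{1/2-2\gamma}\,\E Z_s^2\to\mu_2:=\iint g^2\,d\nu\,du .
\]
So this new cost satisfies $R(2\gamma)$, with the constant $\mu_2$ and the function $0$. As $2\gamma>1$, \eqref{mean} applies to it, and gives
\[
w=\frac{\mu_2\,\Gamma(2\gamma)}{(2\gamma-1)\sqrt2\,\Gamma(2\gamma-\frac12)}.
\]
This is the announced formula. \qed

\subsection{The three algorithms}
Write $\langle\psi\rangle=\int_0^{1/2}\psi(v)(v(1-v))^{-3/2}dv$.

For $\gamma=1$, $\Delta$ is the entropy function, $w=\pi^{-1}\langle\int(g-\Theta\Delta)^2du\rangle$, and $\Var\log Q=\pi^2/2-4$. The substitution $v=\sin^2t$, and differentiation of Beta integrals, give
\begin{gather*}
\langle v^2\rangle=2-\frac\pi2,\qquad\langle v\Delta\rangle=2\log2+\pi-4\mathsf G,\qquad\langle\Delta^2\rangle=8\pi\log2-\frac{\pi^3}2,\\
\langle v(1-v)\rangle=\frac\pi2,\qquad\langle2v(1-v)\Delta\rangle=\pi(2\log2-1).
\end{gather*}
For QFW, $g=v$ and $\Theta=1/\pi$. For QFB, $\int g\,du=2v(1-v)$, $\int g^2du=v(1-v)$ and $\Theta=1/2$.

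For QF, $\Theta^2=\pi/32$, $\langle\Delta^2\rangle=20-6\pi$, $\E Q=3$ and $\Var\ell(Q)=12-32/\pi$. The table follows. As a check, the value of $w$ for QF is the variance of the Brownian excursion area, as it must be by \cite[Theorem 1.4]{CM}.

\section{Concluding remarks}

The value $\gamma=1/2$ separates the costs whose total has Gaussian fluctuations on the scale $\sqrt n$ from those whose fluctuations are created in the transition regime. Our estimates do not identify the limit law of the total cost at this borderline, for instance for the cost $\sqrt{x\wedge y}$.

The proofs rely on the fact that the additive process, read backwards, is a fragmentation whose clusters evolve independently, with conditioned Borel sizes. They do not apply as they stand to a general kernel. In particular, they leave open the questions raised in \cite{CM} about the multiplicative kernel.

\end{document}
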